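# General covariance and quantization of aperiodic Thouless pumps in any dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Esslinger, Graf and Santi proved that the rank and Chern number of a one-dimensional Thouless pump, periodic in space and time, transform as charge and current under boosts of commensurate velocity. We remove the restrictions on dimension, periodicity and commensurability. Every smooth gapped pump defines closed spacetime forms that carry all its Chern numbers. We prove that they are covariant, up to boundary terms, in accelerated and non-rigid frames as well as under arbitrary boosts. For crystals and quasicrystals under small, inhomogeneous, time-dependent strain, we show that these forms are integer combinations of Jacobians of the phase fields, again up to boundary terms. The lowest form describes the true Schrödinger current to all orders in the adiabatic parameter.

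## 1. Introduction

### 1.1 Previous results

Let $H(s)=-\partial_x^2+V(s,x)$ have periods $T$ in time and $L$ in space, with the Fermi level in a gap. Thouless [1] showed that the charge pumped per cycle is the Chern number of the Fermi bundle $P$. Esslinger, Graf and Santi [2] proved that a boost of velocity $v=mL/(nT)$, with new periods $nT$ and $mL$, gives

$$\operatorname{rk}\hat P=m\operatorname{rk}P,\qquad \operatorname{ch}\hat P=n\operatorname{ch}P-m\operatorname{rk}P. \tag{1.1}$$

This is the strongest covariance theorem for pumps known to me. The closest related results are the following.

- Bräunlich, Graf and Ortelli [3] drop spatial periodicity, in one dimension and in a frame where $V$ is time-periodic.
- In a fixed frame, the volume-averaged transport is given by a Chern-type formula to all adiabatic orders, for periodic [4] and ergodic [5, 6] media.
- For static, unstrained quasi-periodic media, gap labelling and K-theory determine the possible mean densities and Chern numbers [7, 8, 9].
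- For deformed quasicrystals, Else, Huang, Prem and Gromov [10, Eqs. (24)–(26)] proposed a quantized current on the basis of effective field theory. Xu and Yao [11] give a non-rigorous derivation for uniformly sliding lattices.

### 1.2 Setting

Spacetime is $\mathbb R^{1+d}\ni z=(s,x)$, oriented by $\mathrm{vol}=\mathrm ds\wedge\mathrm dx^1\wedge\dots\wedge\mathrm dx^d$. We write $C_b^\infty$ for smooth functions that are bounded together with each derivative.

A **pump** is a family $H(s)=-\Delta+V(s,\cdot)$, where $V\in C_b^\infty(\mathbb R^{1+d})$ takes values in Hermitian matrices and

$$\inf_s\operatorname{dist}(\mu,\operatorname{spec}H(s))>0 .$$

Let $P(s)$ be the spectral projection below $\mu$. No periodicity or ergodicity is assumed.

For differential forms, write $\omega\simeq\omega'$ if $\omega-\omega'=\mathrm d\beta$ with $\beta\in C_b^\infty$. In degree zero this means equality. By Stokes' theorem, the integrals of $\omega$ and $\omega'$ over any compact oriented submanifold $\Sigma$ then differ by at most $C|\partial\Sigma|$.

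Put $\nabla_0=(2\pi)^{-1}\partial_s$ and $\nabla_jA=i[A,x_j]$. For $I=\{i_1<\dots<i_{2k}\}\subset\{0,\dots,d\}$, the local Chern marker is

$$c_I(s,x)=\frac{(2\pi i)^k}{k!}\sum_{\varsigma\in S_{2k}}\operatorname{sgn}\varsigma\;\operatorname{tr}\big(P\,\nabla_{i_{\varsigma(1)}}P\cdots\nabla_{i_{\varsigma(2k)}}P\big)(x,x).$$

For periodic or ergodic pumps, the means of the markers are the usual weak and strong Chern numbers, suitably normalized. In the setting of (1.1), the means of $c_\emptyset$ and $c_{01}$ are $\operatorname{rk}P/L$ and $\operatorname{ch}P/T$.

**Proposition 1.** *For $0\le 2q\le d$, formula (3.8) defines a closed $C_b^\infty$ form $J_q[P]$ of degree $d-2q$ on spacetime. For $I\subset\{1,\dots,d\}$,*

$$\mathrm ds\wedge\mathrm dx^I\wedge J_q\doteq c_I\,\mathrm{vol}\quad(|I|=2q),\qquad \mathrm dx^I\wedge J_q\doteq c_{0I}\,\mathrm{vol}\quad(|I|=2q+1),$$

*where $\doteq$ means equality up to the spatial divergence of a $C_b^\infty$ field.*

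We call the $J_q$ the **Chern currents**. The form $J_0$ is the adiabatic charge current. For $d=1$ it reads $\rho\,\mathrm dx-j\,\mathrm ds$.

### 1.3 New results

A **frame** is an orientation-preserving diffeomorphism $\Phi(s,x)=(s,\varphi_s(x))$ such that all derivatives of $\Phi$ and $\Phi^{-1}$ of order at least one are bounded. In this frame the Fermi projection is

$$\hat P(s)=U_sP(s)U_s^*,\qquad U_s\psi=(\det D\varphi_s)^{1/2}\,\psi\circ\varphi_s .$$

For $\varphi_s(x)=x+vs$, this is the Fermi projection of $-\Delta+V(s,x+vs)$, as in [2].

**Theorem A (general covariance).** *For every pump, every frame and every $q$,*

$$J_q[\hat P]\simeq\Phi^*J_q[P].$$

*For $d=1$ the two sides are equal.*

**Corollary (all boosts).** *Let $\Phi(s,x)=(s,x+vs)$ with any $v\in\mathbb R^d$, and let $I=\{i_1<i_2<\dots\}\subset\{1,\dots,d\}$. If $|I|$ is even, then $\hat c_I=c_I\circ\Phi$. If $|I|$ is odd, then*

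$$\hat c_{0I}-\Big(c_{0I}-\sum_k(-1)^{k-1}v_{i_k}\,c_{I\setminus i_k}\Big)\circ\Phi$$

*has average $O(1/\ell)$ over every spacetime cube of side $\ell$, uniformly in its position.*

For $d=1$, periodic $V$ and $v=mL/(nT)$, the limit $\ell\to\infty$ gives (1.1). For stationary random pumps with deterministic bounds and gap, it gives an exact law for all expected Chern markers at every velocity.

Aperiodic pumps have no unit cell, but quasi-periodic ones still carry integers. Let $W$ be a smooth Hermitian-matrix-valued function on $\mathbb R^D/\mathbb Z^D$, and let $K$ be a real $D\times d$ matrix. Assume that $\mu\notin\operatorname{spec}(-\Delta+W(Kx+c))$ for every $c\in\mathbb R^D$.

**Theorem B (integer law).** *There are $\delta_0>0$ and integers $n_A$, indexed by subsets $A\subset\{1,\dots,D\}$ and depending only on $(W,K,\mu)$, with the following property. Let $\theta:\mathbb R^{1+d}\to\mathbb R^D$ have bounded derivatives of every order $\ge1$, and let $\sup|D_x\theta-K|<\delta_0$. Then $V=W\circ\theta$ is a pump, and*

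$$J_q[P]\simeq\sum_{|A|=d-2q}n_A\,\mathrm d\theta^A,\qquad \mathrm d\theta^A=\bigwedge_{a\in A}\mathrm d\theta^a .$$

The displacement $\theta-Kx$ may be unbounded, and the strain need not vary slowly. By Theorem A, the same integers describe the pump in every frame. The case $q=0$ proves the current formula proposed in [10], for independent fermions.

For the last result, suppose that $V$ is independent of $s$ for $s\le0$. Let $\Gamma$ solve $i\varepsilon\,\partial_s\Gamma=[H,\Gamma]$ with $\Gamma(0)=P(0)$. The physical current is $J^\varepsilon=\iota_{\rho^\varepsilon\partial_s+j^\varepsilon}\mathrm{vol}$, where

$$\rho^\varepsilon=\operatorname{tr}\Gamma(x,x),\qquad j^\varepsilon=\tfrac2\varepsilon\operatorname{Im}\operatorname{tr}\partial_x\Gamma(x,y)\big|_{y=x}.$$

**Theorem C (true dynamics).** *For every $M>0$ there are a constant $C$ and smooth forms $\beta_\varepsilon$, $0<\varepsilon\le1$, such that*

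$$|J^\varepsilon-J_0[P]-\mathrm d\beta_\varepsilon|\le C\varepsilon^M\qquad\text{on }\{s\le\varepsilon^{-M}\}.$$

*One has $|\beta_\varepsilon|\le C\varepsilon$ if $d=1$, $|\beta_\varepsilon|\le C$ if $V$ is real, and $|\beta_\varepsilon|\le C/\varepsilon$ in general.*

The term of order $1/\varepsilon$ comes from persistent currents. Suppose that $d=1$ or that $W$ is real. Then Theorems B and C give, for every compact oriented hypersurface $\Sigma\subset\{s\le\varepsilon^{-M}\}$,

$$\int_\Sigma J^\varepsilon=\sum_{|A|=d}n_A\int_\Sigma\mathrm d\theta^A+O\big(|\partial\Sigma|+\varepsilon^M|\Sigma|\big).$$

For $d=1$, the charge passing any observer of bounded speed is therefore $-\sum_a n_a(\theta^a_{\rm end}-\theta^a_{\rm start})+O(1)$, uniformly up to time $\varepsilon^{-M}$. Under the gap assumption and with a smooth start, this covers the two-lattice example that motivates [2], with incommensurate wave numbers, frequencies and velocity.

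The results concern independent fermions with a spectral gap and no magnetic vector potential. Frames of unbounded speed, such as a uniform rotation, are not covered.

**Sources of the methods.** The pairing of kernels with cochains follows Roe [12] and Kitaev [13]; see also [14]. Section 5 proves a quasi-local, bounded version of Wald's principle on identically closed forms [15]. Section 6 uses superadiabatic projections [16] in the manner of [4, 5].

## 2. Two analytic lemmas

Let $\mathcal A$ be the algebra of operators with smooth kernels satisfying $|\partial^\nu A(x,y)|\le C_{\nu N}\langle x-y\rangle^{-N}$ for all $\nu,N$. Let $\mathcal D$ consist of sums of an element of $\mathcal A$ and a differential operator with $C_b^\infty$ coefficients. Then $\mathcal A$ is an ideal in $\mathcal D$. A family in $\mathcal A$ or $\mathcal D$ is **regular** if it is smooth in its parameters, has bounded order, and each parameter derivative satisfies these bounds uniformly.

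For $a,b\in\mathbb Z$, let $H_x^{a,b}$ be the weighted Sobolev space with norm $\|\langle\cdot-x\rangle^b\psi\|_{H^a}$. Each of the following conditions is equivalent to $A\in\mathcal A$:

- $A:H_x^{a,b}\to H_x^{a',b}$ is bounded for all $a,a',b$, uniformly in $x$.
- $A$ and all its iterated commutators with the $x_j$ are bounded $H^{-a}\to H^a$ for all $a$.

One direction is the Schur test. For the other, apply the operator to derivatives of a delta function and use Sobolev embedding.

**Lemma 2.** *The Fermi projection of a pump is a regular family in $\mathcal A$.*

*Proof.* Write $P=\frac i{2\pi}\oint R(\zeta)\,d\zeta$, where $R(\zeta)=(H-\zeta)^{-1}$. The contour is fixed, and it crosses the real axis at $\mu$ and below all the spectra. We claim that

$$R(\zeta):H_x^{a,b}\to H_x^{a+2,b}\quad\text{is bounded uniformly in }x,s,\zeta. \tag{2.1}$$

For $b=0$ this follows from the gap, elliptic regularity and duality. For general $b$, use the equivalent weight $w=\langle\lambda(\cdot-x)\rangle^b$. The operator $wHw^{-1}-H$ has order one, and its coefficients are $O(\lambda)$ in $C_b^\infty$. For small $\lambda$, a Neumann series gives (2.1).

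By the resolvent identity, $P$ is a smooth family of maps $H_x^{a,b}\to H_x^{a+2,b}$ with bounded derivatives. Since $P=P^k$, the same holds with $a+2k$ in place of $a+2$. ∎

A form $\omega$ acts on compactly supported test forms by $\omega(\alpha)=\int\alpha\wedge\omega$. Put

$$\|\gamma\|_l=\int\max_{|\nu|\le l,\;|y-z|\le1}|\partial^\nu\gamma(y)|\,dz .$$

Replacing the radius $1$ by $r\ge1$ multiplies this norm by at most $Cr^{d+1}$.

**Lemma 3.** *Let $\omega\in C_b^\infty$ satisfy $|\omega(\alpha)|\le C_0\|\mathrm d\alpha\|_l$ for all test forms $\alpha$. Then $\omega=\mathrm d\beta$ with $\beta\in C_b^\infty$ and $\sup|\beta|\le C(C_0+\sup|\omega|)$.*

*Proof.* In degree zero, $\mathrm d\alpha=0$ for every $\alpha$, so $\omega=0$. Otherwise, the Hahn–Banach theorem gives a distributional form $T$ with $\omega=\mathrm dT$ and $|T(\gamma)|\le C_0\|\gamma\|_l$. In particular $\omega$ is closed.

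Take $\chi\in C_c^\infty$ with $\int\chi=1$. The norm is translation invariant, so $\chi*T\in C_b^\infty$, with supremum at most $CC_0$. Cartan's formula gives

$$\omega-\chi*\omega=\mathrm d\int\!\!\int_0^1\chi(y)\,(\iota_y\omega)(\cdot-ty)\,dt\,dy .$$

Add $\chi*\omega=\mathrm d(\chi*T)$ to both sides. ∎

## 3. The Chern currents

In this section $P(s)$ is any regular family of projections in $\mathcal A$. A **generator** is a regular family $B$ in $\mathcal D$ with $\dot P=[B,P]$. One example is Kato's generator $[\dot P,P]=(1-2P)\dot P$.

### 3.1 Cochains

Write $\mathbf x=(x_0,\dots,x_k)\in(\mathbb R^d)^{k+1}$. A smooth function $F(s,\mathbf x)$ is **tame** if

- it vanishes for large $|s|$, and for $|x_0|>C(1+\operatorname{diam}\mathbf x)$;
- it and each of its derivatives are polynomially bounded in $\operatorname{diam}\mathbf x$.

A **$k$-cochain** is a tame function that is antisymmetric in $\mathbf x$. Its coboundary is $\delta F=\sum_{i=0}^{k+1}(-1)^iF(\dots,\widehat{x_i},\dots)$. For tame $F$, define

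$$\langle A_0,\dots,A_k|F\rangle=\int\operatorname{tr}\big[A_0(x_0,x_1)A_1(x_1,x_2)\cdots A_k(x_k,x_0)\big]F\,d\mathbf x .$$

Here $A_i\in\mathcal A$. If $k\ge1$ we also allow $A_0\in\mathcal D$, whose differential part acts in $x_1$ before we set $x_1=x_0$. The resulting integrals converge absolutely.

Let $F$ be a $k$-cochain. Relabelling the variables gives (3.1), and integrating out the omitted variable gives (3.2):

$$\langle A_1,\dots,A_k,A_0|F\rangle=(-1)^k\langle A_0,\dots,A_k|F\rangle, \tag{3.1}$$

$$\langle A_0,\dots,A_{k+1}|\delta F\rangle=\langle A_1,\dots,A_k,A_{k+1}A_0|F\rangle+\sum_{i=1}^{k+1}(-1)^i\langle\dots,A_{i-1}A_i,\dots|F\rangle . \tag{3.2}$$

Abbreviate $\tau(A;F)=\tau_P(A;F)=\langle A,P,\dots,P|F\rangle$. Since $P^2=P$, these identities give

$$\tau(A;\delta F)=\begin{cases}-\tau([A,P];F),&k\text{ even},\\ \tau(A-PA-AP;F),&k\text{ odd}.\end{cases} \tag{3.3}$$

For odd $k$, (3.1) shows that $\tau(P;F)=0$. Hence, for odd $k$ and any $Y\in\mathcal D$ commuting with $P$,

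$$\tau(P;\delta F)=0,\qquad \tau(Y;F)=\tau\big((1-2P)Y;\delta F\big). \tag{3.4}$$

### 3.2 Definition of the currents

Let $\Delta^k=\{t_i\ge0,\ \sum_{i=0}^k t_i=1\}$. A **simplicial form** $\xi$ assigns to every tuple $\mathbf x$, of every length $k+1$, a form $\xi_{\mathbf x}$ on $\mathbb R_s\times\Delta^k$. Its coefficients must be tame, uniformly in $t$. Restricting to $t_i=0$ must correspond to deleting $x_i$, and permuting the $t_i$ must correspond to permuting the $x_i$.

If $\xi$ has degree $k$, integration at fixed $s$ gives a $k$-cochain and a $(k-1)$-cochain:

$$\mathcal I\xi=\int_{\Delta^k}\xi,\qquad \mathcal I'\xi=\int_{\Delta^{k-1}}\iota_{\partial_s}\xi .$$

We set $\mathcal I'\xi=0$ if $k=0$. The formulas of Stokes and Cartan give

$$\mathcal I\,\mathrm d\xi=\delta\mathcal I\xi,\qquad \mathcal I'\mathrm d\xi=\partial_s\mathcal I\xi-\delta\mathcal I'\xi . \tag{3.5}$$

Put $r=2q$ and $\kappa_q=(-2\pi i)^q\,r!/q!$. For $\xi$ of degree $r+1$, define

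$$\Lambda_{P,B}(\xi)=\kappa_q\int\big[\tau(P;\mathcal I'\xi)-(r+1)\,\tau(B;\mathcal I\xi)\big]\,ds .$$

**Lemma 4.** *For generators $B,B'$ and simplicial forms $\zeta,\xi$ of degrees $r$ and $r+1$,*

$$\Lambda_{P,B}(\mathrm d\zeta)=0, \tag{3.6}$$

$$\Lambda_{P,B'}(\xi)-\Lambda_{P,B}(\xi)=-\kappa_q(r+1)\int\tau\big((1-2P)(B'-B);\mathcal I\,\mathrm d\xi\big)\,ds . \tag{3.7}$$

*Proof.* Let $F=\mathcal I\zeta$. By (3.3)–(3.5), the integrand in (3.6) is $\tau(P;\partial_sF)+(r+1)\tau(\dot P;F)$. Since $r$ is even, (3.1) shows that this equals $\partial_s[\tau(P;F)]$, whose integral vanishes.

The operator $B'-B$ commutes with $P$, so (3.7) follows from (3.4) and (3.5). ∎

Let $\sigma_{\mathbf x}(s,t)=(s,\sum t_ix_i)$. If $\alpha$ is a test form of degree $r+1$, then $\sigma^*\alpha$ is a simplicial form. Define

$$J_q[P,B](\alpha)=\Lambda_{P,B}(\sigma^*\alpha),\qquad J_q[P]=J_q\big[P,[\dot P,P]\big]. \tag{3.8}$$

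### 3.3 Proof of Proposition 1

*Regularity.* In (3.8), change variables to $y=\sum t_ix_i$ and $w_i=x_i-x_0$. The Jacobian is one. If $B\in\mathcal A$, the coefficient of $\alpha(s,y)$ is an integral over $t$ and $w$ of a polynomial in $w$ times a trace of a product of kernels. The kernels decay rapidly in $w$, so this coefficient lies in $C_b^\infty$. A differential part of $B$ produces derivatives of $\alpha$, which we remove by integrating by parts in $y$.

*Closedness.* By (3.6), $J_q[P,B]$ vanishes on exact test forms, so it is closed. Also, (3.7) and Lemma 3 give

$$J_q[P,B]\simeq J_q[P]\quad\text{for every generator }B. \tag{3.9}$$

For $d=1$ this is an equality, because $\mathcal I\sigma^*\mathrm d\alpha$ integrates a 2-form over a triangle contained in a line.

*Components.* Let $g(s,\mathbf x)$ and all its derivatives be uniformly rapidly decaying in $\operatorname{diam}\mathbf x$. Consider the functional $f\mapsto\int g\,f(s,\sum t_ix_i)\,d\mathbf x\,ds$. Its $t$-derivatives involve only spatial derivatives of $f$, so modulo $\doteq$ its density does not depend on $t$. We may therefore evaluate test functions at any vertex. For the same reason we may permute operators cyclically under $\operatorname{tr}(\cdot)(x,x)$.

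For $|I|=k$, the integral of $\mathrm dx^I$ over $[x_0,\dots,x_k]$ is $\frac1{k!}\det(x_1-x_0,\dots,x_k-x_{k-1})_I$. Moreover $(y-x)_jP(x,y)$ is the kernel of $-i\nabla_jP$. Let $(\nabla P)^I$ denote the signed sum, over all orderings, of the product of the $\nabla_jP$ with $j\in I$.

For $|I|=r$, testing against $f\,\mathrm ds\wedge\mathrm dx^I$ gives, modulo $\doteq$, the density

$$\frac{\kappa_q(-i)^r}{r!}\operatorname{tr}\big(P(\nabla P)^I\big)=c_I .$$

For $|I|=r+1$, test against $f\,\mathrm dx^I$. Move $B=2\pi(1-2P)\nabla_0P$ to the last slot, which changes the sign by (3.1). The density is

$$\frac{\kappa_q(-i)^{r+1}}{r!}\operatorname{tr}\big(B(\nabla P)^I\big)=\frac{(2\pi i)^{q+1}}{q!}\operatorname{tr}\big((2P-1)\nabla_0P\,(\nabla P)^I\big).$$

To compare this with $c_{0I}$, move $\nabla_0P$ cyclically to the front of each term of $c_{0I}$, using $P\,\nabla_jP=\nabla_jP\,(1-P)$. Cyclic permutations of $I$ are even. Of the $2q+2$ positions of $\nabla_0P$, half contribute the prefactor $P$ and half contribute $-(1-P)$. Their sum is the last display. ∎

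## 4. Proof of Theorem A

Let $B=[\dot P,P]$ and $u=\dot\varphi_s\circ\varphi_s^{-1}$. Then

$$X:=U^*\dot U=u\cdot\partial_x+\tfrac12\operatorname{div}u .$$

The bounds on $\Phi$ imply that $\hat P$ is regular and that $\hat B=U(B+X)U^*$ is a generator for it. By (3.9) it suffices to study $J_q[\hat P,\hat B]$. Write $\hat\Lambda=\Lambda_{\hat P,\hat B}$.

**Step 1: straightening the simplices.** For $0\le\lambda\le1$, put

$$\sigma^\lambda_{\mathbf x}(s,t)=\Big(s,\ (1-\lambda)\sum t_i\varphi_s(x_i)+\lambda\,\varphi_s\big(\textstyle\sum t_ix_i\big)\Big).$$

Then $\sigma^1=\Phi\circ\sigma$, so $J_q[\hat P,\hat B](\Phi^*\alpha)=\hat\Lambda(\sigma^{1*}\alpha)$.

Let $\mathcal K$ be the usual de Rham homotopy operator of $\sigma^\lambda$, so that

$$\sigma^{1*}\alpha-\sigma^{0*}\alpha=\mathrm d\mathcal K\alpha+\mathcal K\mathrm d\alpha .$$

The maps $\sigma^\lambda$ respect faces and permutations. Their derivatives are polynomially bounded in $\operatorname{diam}\mathbf x$, and their values lie within $C\operatorname{diam}\mathbf x$ of $\Phi(s,x_0)$. Thus $\mathcal K\gamma$ is a simplicial form for every test form $\gamma$. By (3.6),

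$$J_q[\hat P,\hat B](\Phi^*\alpha)=\hat\Lambda(\sigma^{0*}\alpha)+\hat\Lambda(\mathcal K\mathrm d\alpha). \tag{4.1}$$

To bound the last term, first integrate over $(s,x_0)$ with the differences $x_i-x_0$ fixed. Since $\hat B$ has order one, the result is at most $\|\mathrm d\alpha\|_1$ times a rapidly decaying function of the differences. Therefore

$$|\hat\Lambda(\mathcal K\mathrm d\alpha)|\le C\|\mathrm d\alpha\|_1. \tag{4.2}$$

**Step 2: an exact cancellation.** We show that $\hat\Lambda(\sigma^{0*}\alpha)=J_q[P](\alpha)$.

Let $G=\mathcal I\sigma^*\alpha$, $F=\mathcal I'\sigma^*\alpha$ and $y_i=\varphi_s(x_i)$. The simplex $\sigma^0$ is straight, and its vertices move with velocities $u(y_i)$. Hence

$$\mathcal I\sigma^{0*}\alpha=G(\mathbf y),\qquad \mathcal I'\sigma^{0*}\alpha=F(\mathbf y)+\sum_{i=0}^rF_i(\mathbf y),$$

where

$$F_i(\mathbf y)=\int_{\Delta^r}t_i\;\alpha_{(s,\sum t_jy_j)}\big(u(y_i),y_1-y_0,\dots,y_r-y_0\big)\,dt_1\cdots dt_r .$$

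Change variables from $\mathbf x$ to $\mathbf y$. The Jacobians cancel the factors coming from $U$. A cyclic permutation of the $r+1$ vertices is even, so $\tau(P;F_i)=\tau(P;F_0)$. It follows that

$$\hat\Lambda(\sigma^{0*}\alpha)=J_q[P](\alpha)+\kappa_q(r+1)\int\big[\tau(P;F_0)-\tau(X;G)\big]\,ds. \tag{4.3}$$

Now

$$G=\int_{\Delta^{r+1}}\alpha_{(s,\sum t_jy_j)}(y_1-y_0,\dots,y_{r+1}-y_0)\,dt_1\cdots dt_{r+1}$$

vanishes at $y_1=y_0$. So the only term that survives in $\tau(X;G)$ is the one in which $u\cdot\partial_{y_1}$ falls on the argument $y_1-y_0$ of $\alpha$. Integrating out $t_1$ at fixed $t_0+t_1$ produces the weight $t_0+t_1$. This gives

$$u(y_0)\cdot\partial_{y_1}G\big|_{y_1=y_0}=F_0(y_0,y_2,\dots,y_{r+1}).$$

Thus $\tau(X;G)=\tau(P;F_0)$, and the integral in (4.3) vanishes.

**Conclusion.** By (4.1), (4.2) and Lemma 3, $(\Phi^{-1})^*J_q[\hat P,\hat B]\simeq J_q[P]$. Pull-back by $\Phi$ preserves $\simeq$, which proves the first assertion.

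For $d=1$, the cochain $\mathcal I\mathcal K\mathrm d\alpha$ vanishes because time slices are one-dimensional. The cochain $\mathcal I'\mathcal K\mathrm d\alpha$ vanishes because $\sigma^\lambda$ is independent of $\lambda$ on vertices. Since (3.9) is also exact for $d=1$, equality holds. ∎

**Proof of the Corollary.** Translations commute with $\nabla_j$ for $j\ge1$, which gives the even case. For odd $|I|$, Theorem A shows that $\Phi^*(\mathrm dx^I)\wedge J_q[\hat P]$ and $\Phi^*(\mathrm dx^I\wedge J_q[P])$ differ by a spacetime divergence of a bounded field. Insert

$$\Phi^*\mathrm dx^I=\mathrm dx^I+\sum_k(-1)^{k-1}v_{i_k}\,\mathrm ds\wedge\mathrm dx^{I\setminus i_k}$$

and use Proposition 1. The divergence of a bounded field has average $O(1/\ell)$ over a cube of side $\ell$. ∎

## 5. Proof of Theorem B

Let $\mathcal Y$ be the space of maps $\mathbb R^{1+d}\to\mathbb R^D$ with bounded derivatives of every order $\ge1$. Let $\mathcal X\subset\mathcal Y$ be the convex set defined by $\sup|D_x\theta-K|<\delta_0$. A subset of $\mathcal X$ is **bounded** if each derivative of order $\ge1$ is uniformly bounded on it.

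### 5.1 The gap persists

By compactness, $g=\inf_c\operatorname{dist}(\mu,\operatorname{spec}(-\Delta+W(Kx+c)))$ is positive. Take a real $\chi\in C_c^\infty(\mathbb R^d)$ with $\int\chi^2=1$. For $\ell\ge1$, set $\chi_y=\ell^{-d/2}\chi((\cdot-y)/\ell)$.

Fix $s$ and $\theta\in\mathcal X$. On the support of $\chi_y$, the potential $W\circ\theta$ is within $C\delta_0\ell$ of $W(Kx+c)$ for some $c$. Hence, for $\psi\in H^2$,

$$(g-C\delta_0\ell)\|\chi_y\psi\|\le\|\chi_y(H-\mu)\psi\|+\|[\Delta,\chi_y]\psi\| .$$

Take the $L^2(dy)$ norm and use $\|\psi\|_{H^1}\le C(\|(H-\mu)\psi\|+\|\psi\|)$. This gives

$$(g-C\delta_0\ell-C/\ell)\|\psi\|\le(1+C/\ell)\|(H-\mu)\psi\| .$$

Choose $\ell$ large and then $\delta_0$ small. Every $\theta\in\mathcal X$ then defines a pump with $\operatorname{dist}(\mu,\operatorname{spec}H)\ge g/2$. Denote its Chern currents by $J_q[\theta]$.

### 5.2 Local forms

For $\eta\in\mathcal Y$ and $N\ge1$, put

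$$|\eta|_{z,N,l}=\sup_{y,\;|\nu|\le l}\langle y-z\rangle^{-N}|\partial^\nu\eta(y)| .$$

These norms decrease with $N$, and

$$|\eta|_{z',N,l}\le C\langle z-z'\rangle^N|\eta|_{z,N,l}. \tag{5.1}$$

A **local form** assigns to each $\theta\in\mathcal X$ a form $\omega[\theta]$ on spacetime, subject to two conditions.

**(L1)** $\omega[\theta+e]=\omega[\theta]$ for $e\in\mathbb Z^D$, and $\omega[\theta(\cdot+a)]=\omega[\theta](\cdot+a)$ for $a\in\mathbb Z^{1+d}$.

**(L2)** For $\eta_i\in\mathcal Y$, the form $\omega[\theta+\sum t_i\eta_i](z)$ is smooth in $(t,z)$ for small $t$. For all $k\ge0$, $N\ge1$ and $\nu$, there is $l$ such that the $k$-th variation satisfies

$$\big|\partial_z^\nu\,\omega^{(k)}[\theta](\eta_1,\dots,\eta_k)(z)\big|\le C\prod_{i=1}^k|\eta_i|_{z,N,l},$$

with $C$ uniform in $z$ and on bounded sets of $\theta$.

**Lemma 5.** *$J_q[\theta]$ is a closed local form.*

*Proof.* Only (L2) needs an argument. Fix $z=(s,x)$. The variation $W^{(k)}(\theta)(\eta_1,\dots,\eta_k)$ of $V$, and each of its $s$-derivatives, maps $H_x^{a,b}$ to $H_x^{a,b-kN}$. For suitable $l$, its norm is at most $C\prod|\eta_i|_{z,N,l}$.

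The bound (2.1) holds for all $b$, uniformly on bounded subsets of $\mathcal X$. By the resolvent identity, the resolvent is therefore differentiable to any order in the directions $\eta_i$, as a map that loses finitely many powers of the weight. Its derivatives are the usual products of resolvents and variations of $V$.

The proof of Lemma 2 now bounds $\partial_s^jP^{(k)}:H_x^{a,b}\to H_x^{a',b-kN}$ by $C\prod|\eta_i|_{z,N,l}$, for all $a,a',b$. Apply this operator to derivatives of $\delta_y$ and evaluate at $x$. For every $b<0$ we obtain

$$|\partial^\nu P^{(k)}(s;x,y)|\le C\langle x-y\rangle^{b}\prod_i|\eta_i|_{z,N,l}.$$

Insert these bounds into the integrals of §3.3 that give the coefficients of $J_q$. By (5.1), changing the base point of the norms costs a polynomial in $w$, which the decay absorbs. ∎

### 5.3 Closed local forms are Jacobians

Let $\Theta$ be a constant-coefficient form on $\mathbb R^{1+d}\times\mathbb R^D$. Write $\Theta[\theta]$ for its pull-back under $z\mapsto(z,\theta(z))$.

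**Proposition 6.** *Let $\omega$ be a local form of degree $p\le d$ such that every $\omega[\theta]$ is closed. Then there is a constant-coefficient $p$-form $\Theta$ such that*

$$\big|(\omega[\theta]-\Theta[\theta])(\alpha)\big|\le C\|\mathrm d\alpha\|_0 \tag{5.2}$$

*for all test forms $\alpha$, uniformly on bounded sets of $\theta$. In particular, $\omega[\theta]\simeq\Theta[\theta]$.*

*Proof.* **Step 1: a Poincaré lemma.** There is a continuous linear operator $h$ on Schwartz forms on $\mathbb R^{1+d}$ such that $\mathrm dh\gamma=\gamma$ whenever $\gamma$ is closed and of degree at most $d$.

To construct it in one variable, fix a bump function $b$ of integral one. Set

$$\Pi(f\,\mathrm dx)=\Big(\int f\Big)b\,\mathrm dx,\qquad h(f\,\mathrm dx)=\int_{-\infty}^x\Big(f-b\int f\Big),$$

and let both operators vanish on functions. Then $\mathrm dh+h\mathrm d=1-\Pi$. In several variables, take the graded tensor product $h=\sum_j\Pi_0\cdots\Pi_{j-1}h_j$. It satisfies $\mathrm dh+h\mathrm d=1-\Pi_0\cdots\Pi_d$, and the last product vanishes below top degree.

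**Step 2: variations have local primitives.** Choose a smooth, compactly supported partition of unity $\chi_a=\chi(\cdot-a)$, $a\in\mathbb Z^{1+d}$. Let $h^a$ be the translate of $h$ to $a$, and define

$$\beta[\theta;\eta]=\sum_ah^a\big(\omega^{(1)}[\theta](\chi_a\eta)\big).$$

For every $N'\ge N$ we have

$$|\chi_a\eta|_{z,N',l}\le C\langle z-a\rangle^{-N'}|\eta|_{a,N,l},\qquad |\eta_i|_{z,N',l}\le C\langle z-a\rangle^{N}|\eta_i|_{a,N,l}.$$

Apply (L2) with $N'$ large. Each Schwartz seminorm, centred at $a$, of $\omega^{(k+1)}(\chi_a\eta,\eta_1,\dots,\eta_k)$ is then at most $C|\eta|_{a,N,l}\prod|\eta_i|_{a,N,l}$ for some $l$. The same holds after applying $h^a$. Using (5.1), we may sum over $a$ and differentiate term by term. This gives

$$\big|\partial_z^\nu\,\beta^{(k)}[\theta;\eta](\eta_1,\dots,\eta_k)(z)\big|\le C|\eta|_{z,N,l}\prod_i|\eta_i|_{z,N,l}. \tag{5.3}$$

Each form $\omega^{(1)}(\chi_a\eta)$ is closed. Since $\eta$ grows at most linearly, $\sum_a\chi_a\eta$ converges to $\eta$ in $|\cdot|_{z,2,l}$. Therefore

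$$\omega^{(1)}[\theta](\eta)=\mathrm d\beta[\theta;\eta]. \tag{5.4}$$

**Step 3: induction on $p$.** If $p=0$, then $\omega^{(1)}(\chi_a\eta)$ is both constant and Schwartz, so it vanishes. Hence $\omega^{(1)}=0$, and $\omega[\theta]$ is a constant independent of $\theta$.

Now let $p\ge1$. For $c\in[0,1]^D$, (5.3) and (5.4) show that $\omega[\theta+c]-\omega[\theta]$ has the uniformly bounded primitive $\int_0^1\beta[\theta+tc;c]\,dt$. We may therefore replace $\omega$ by its average over $c$. By (L1), the averaged form is invariant under the addition of any constant to $\theta$. From now on $\omega$ is this form, and $\beta$ is constructed from it.

Let $e_j$ be the standard basis of $\mathbb R^D$, and put $\beta_j[\theta]=\beta[\theta;e_j]$. These forms satisfy (L1) by construction and (L2) by (5.3). They are closed, because $\mathrm d\beta_j=\omega^{(1)}(e_j)=0$. By induction they satisfy (5.2) with some constant forms $\Theta_j$.

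Put $\theta_0=Kx$, $\eta=\theta-\theta_0$ and $\theta_t=\theta_0+t\eta$. Although $\eta$ may be unbounded, the smooth form

$$\gamma_t=\beta[\theta_t;\eta]-\sum_j\eta^j\beta_j[\theta_t]$$

is uniformly bounded. Indeed, its value at $z$ is $\beta[\theta_t;\eta-\eta(z)](z)$, and $|\eta-\eta(z)|_{z,1,l}\le C$. By (5.4),

$$\partial_t\,\omega[\theta_t]=\sum_j\mathrm d\eta^j\wedge\beta_j[\theta_t]+\mathrm d\gamma_t .$$

An estimate of type (5.2) survives wedging with the bounded closed form $\mathrm d\eta^j$, because $\mathrm d(\alpha\wedge\mathrm d\eta^j)=\mathrm d\alpha\wedge\mathrm d\eta^j$. Thus, up to an error of type (5.2),

$$\omega[\theta]=\omega[\theta_0]+\sum_j\int_0^1\mathrm d\eta^j\wedge\Theta_j[\theta_t]\,dt .$$

The last term is an exterior polynomial in $\mathrm ds$, $\mathrm dx$ and $\mathrm d\theta$, with constant coefficients independent of $\theta$. The form $\omega[\theta_0]$ is closed. It is also $\mathbb Z^{1+d}$-periodic, by (L1) and the invariance under constants. So it is a constant form plus the differential of a periodic form. This proves (5.2), and Lemma 3 gives the last assertion. ∎

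### 5.4 The coefficients are integers

Apply Proposition 6 to $J_q$, with $p=d-2q$. For $\theta=K'x\in\mathcal X$, the constant form $\Theta[K'x]$ equals the mean of $J_q[K'x]$.

We use the following fact twice. If a constant form of degree at most $d$ on $\mathbb R^d\times\mathbb R^D$ vanishes on the graphs of an open set of matrices $K'$, then it is zero. Indeed, its restriction is polynomial in $K'$, so it vanishes on all graphs, and graphs are dense among $d$-planes.

*No terms contain $\mathrm ds$.* For $\theta=K'x$, Kato's generator vanishes, so $J_q$ has no terms containing $\mathrm ds$. By the fact above, neither does $\Theta$.

*No terms contain $\mathrm dx$.* Let $M$ be an integer $D\times d$ matrix and $L>0$ a real number with $|M/L-K|<\delta_0$. The potential $W(Mx/L)$ is $L\mathbb Z^d$-periodic. In its Bloch decomposition, $\nabla_j$ becomes $\partial_{k_j}$, and the mean of $\operatorname{tr}A(x,x)$ is $(2\pi)^{-d}\int\operatorname{tr}A(k)\,dk$. So for $|I|=2q$ the mean of $c_I$ is

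$$L^{-p}\int_{\mathbb T^I}\frac1{q!}\Big(\frac i{2\pi}\Big)^q\operatorname{tr}P(\mathrm dP)^{2q},$$

where $\mathbb T^I$ is a coordinate subtorus of the Brillouin zone. The integrand is the Chern character form of the Fermi bundle. Its integral over a torus is an integer, since by the Atiyah–Singer theorem it is the index of a twisted Dirac operator. For $q=0$ it is simply the number of filled bands.

By Proposition 1, $L^p\,\Theta[Mx/L]$ therefore has integer coefficients. This form is the pull-back of $\Theta$ under $x\mapsto(Lx,Mx)$, so it is polynomial in $L$. A polynomial that is integer-valued on an open interval is constant, and hence equals its value at $L=0$.

Let $\Theta_0$ be the part of $\Theta$ that contains no $\mathrm dx$. We have shown that $(\Theta-\Theta_0)[Mx/L]=0$. The matrices $M/L$ are dense near $K$, so the fact above gives $\Theta=\Theta_0$. That is,

$$\Theta[\theta]=\sum_{|A|=p}n_A\,\mathrm d\theta^A$$

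for some constants $n_A$.

*Integrality.* The coefficient of $\mathrm dx^1\wedge\dots\wedge\mathrm dx^p$ in $L^p\,\Theta[Mx/L]$ is

$$f(M)=\sum_{|A|=p}n_A\det(M_{aj})_{a\in A,\;j\le p}.$$

It is an integer for every integer matrix in the ball $|M-LK|<\delta_0L$. For large $L$, this ball contains an integer translate of $\{0,1\}^{D\times d}$.

Let $A=\{a_1<\dots<a_p\}$. Since $f$ is linear in each of the first $p$ columns, its mixed unit difference in the entries $M_{a_11},\dots,M_{a_pp}$ equals $n_A$. Hence $n_A\in\mathbb Z$. ∎

## 6. Proof of Theorem C

For operators, $O(\varepsilon^k)$ means $\varepsilon^k$ times a family in $\mathcal A$ that is regular in $s$, uniformly in $\varepsilon$. Let $B=[\dot P,P]$, and write $Y^{\rm od}=[[Y,P],P]$ for the off-diagonal part of $Y$.

**Step 1: a superadiabatic projection.** Let $Y$ be a regular self-adjoint family in $\mathcal A$. The anti-self-adjoint part $S$ of $\frac i{2\pi}\oint R[Y,P]R\,d\zeta$ is regular by (2.1). It solves $[H,S]=Y^{\rm od}$, because $[H,RAR]=[A,R]$.

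Fix $N$ and take $S=\sum_{k=1}^N\varepsilon^kS_k$, with anti-self-adjoint $S_k\in\mathcal A$ to be chosen. We have $e^S-1\in\mathcal A$, since it is $S$ times a power series that converges on every $H_x^{a,b}$. Define

$$Z=i\varepsilon\,e^{-S}\partial_se^S-e^{-S}[H,e^S]+i\varepsilon B=\sum_{k=1}^N\varepsilon^k\big(Y_k-[H,S_k]\big)+O(\varepsilon^{N+1}).$$

Here $Y_1=iB$, and each $Y_k$ is self-adjoint and depends only on the earlier $S_j$. Choose the $S_k$ recursively so that $[H,S_k]=Y_k^{\rm od}$. Then $Z^{\rm od}=O(\varepsilon^{N+1})$.

The projection $Q=e^SPe^{-S}$ satisfies $i\varepsilon\dot Q-[H,Q]=e^S[Z,P]e^{-S}$. It therefore has the generator

$$B^\varepsilon=-iH/\varepsilon+E,\qquad E=(i\varepsilon)^{-1}e^SZ^{\rm od}e^{-S}=O(\varepsilon^N).$$

Moreover $Q=P+O(\varepsilon)$, and $Q=P=\Gamma$ for $s\le0$.

**Step 2: comparison with the true state.** Let $\mathcal U(t,t')$ be the propagator of $H(\varepsilon t)$. Duhamel's formula gives

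$$[\partial_j,\mathcal U(t,t')]=-i\int_{t'}^t\mathcal U(t,t'')\,(\partial_jV)\,\mathcal U(t'',t')\,dt'',$$

$$[x_j,\mathcal U(t,t')]=-2i\int_{t'}^t\mathcal U(t,t'')\,\partial_j\,\mathcal U(t'',t')\,dt''.$$

By induction and duality, the first identity bounds $\mathcal U$ on every $H^a$, $a\in\mathbb Z$, polynomially in $|t-t'|$. Iterating the second gives polynomial bounds for the $k$-fold commutators with position, as maps $H^{a+k}\to H^a$.

Now use the commutator description of $\mathcal A$ in §2. Each seminorm of $\mathcal UA\,\mathcal U^*$ is at most $C(1+|t-t'|)^k$ times a seminorm of $A$, with $C$ and $k$ independent of $\varepsilon$ and $N$. We also have

$$(Q-\Gamma)(s)=\int_0^s\mathcal U(\tfrac s\varepsilon,\tfrac{s'}\varepsilon)\,[E,Q](s')\,\mathcal U(\tfrac s\varepsilon,\tfrac{s'}\varepsilon)^*\,ds' .$$

So for $s\le\varepsilon^{-M}$, the kernel of $Q-\Gamma$ and its first spatial derivatives are $O(\varepsilon^{N-M-k(M+1)})$. Choose $N$ so that this is $O(\varepsilon^{M+1})$.

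Let $\alpha=\alpha_0\,\mathrm ds+a\cdot\mathrm dx$ be a test form, and put $G=\mathcal I\sigma^*\alpha$ and $F=\mathcal I'\sigma^*\alpha=\alpha_0$. On the diagonal $y=x$ we have $G(x,y)=0$, $\partial_yG=a$ and $\Delta_yG=\operatorname{div}a$. Thus

$$\tau_Q(iH;G)=-i\operatorname{Tr}\big((2a\cdot\partial_x+\operatorname{div}a)Q\big)=\int a\cdot2\operatorname{Im}\operatorname{tr}\partial_xQ(x,y)\big|_{y=x}\,dx . \tag{6.1}$$

So $J_0[Q,B^\varepsilon]$ is the physical current of $Q$, up to the $O(\varepsilon^N)$ contribution of $E$. Consequently

$$|J^\varepsilon-J_0[Q,B^\varepsilon]|\le C\varepsilon^M\quad\text{on }\{s\le\varepsilon^{-M}\}. \tag{6.2}$$

**Step 3: changing the generator.** Let $\omega_1=J_0[Q,B^\varepsilon]-J_0[Q]$. For $d=1$ it vanishes, by the remark after (3.9). In general, (3.7) and $Q=P+O(\varepsilon)$ give

$$\omega_1(\alpha)=\frac1\varepsilon\int\tau_P\big(i(1-2P)H;\delta G\big)\,ds+O(\|\mathrm d\alpha\|_2).$$

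Since $\delta G=\mathcal I\sigma^*\mathrm d\alpha$, the first term is $O(\varepsilon^{-1}\|\mathrm d\alpha\|_2)$. By (3.4) it equals $\varepsilon^{-1}\int\tau_P(iH;G)\,ds$. If $V$ is real, the kernel of $P$ is real, and this term vanishes by (6.1) with $P$ in place of $Q$.

Formula (6.1) also shows that $\sup|\omega_1|$ is $O(1/\varepsilon)$ in general and $O(1)$ for real $V$. By Lemma 3, $\omega_1$ has a primitive of size $O(1/\varepsilon)$ in general and $O(1)$ for real $V$.

**Step 4: deforming $Q$ to $P$.** Let $P_\lambda=e^{\lambda S}Pe^{-\lambda S}$ and $B_\lambda=[\dot P_\lambda,P_\lambda]$, and write $\tau=\tau_{P_\lambda}$. Then $\partial_\lambda P_\lambda=[S,P_\lambda]$. Equality of the mixed derivatives of $P_\lambda$ shows that

$$Y=\dot S-\partial_\lambda B_\lambda+[S,B_\lambda]$$

commutes with $P_\lambda$. Both $S$ and $Y$ are $O(\varepsilon)$.

By (3.3) and (3.5),

$$\partial_\lambda\,\tau(P_\lambda;F)=-\tau(S;\delta F)=\tau(S;\mathcal I'\sigma^*\mathrm d\alpha)-\tau(S;\partial_sG).$$

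Insert this into the definition of $J_0$ and integrate the last term by parts in $s$:

$$\partial_\lambda J_0[P_\lambda](\alpha)=\int\Big[\tau(S;\mathcal I'\sigma^*\mathrm d\alpha)+\tau(\dot S-\partial_\lambda B_\lambda;G)+\langle S,[B_\lambda,P_\lambda]|G\rangle-\langle B_\lambda,[S,P_\lambda]|G\rangle\Big]ds .$$

By (3.2), the last two terms together equal

$$\langle S,B_\lambda,P_\lambda|\delta G\rangle-\langle B_\lambda,S,P_\lambda|\delta G\rangle+\tau([S,B_\lambda];G).$$

The terms that still contain $G$ itself add up to $\tau(Y;G)$. By (3.4), this equals $\tau((1-2P_\lambda)Y;\delta G)$. Every term now depends on $\alpha$ only through $\mathrm d\alpha$ and contains a factor $O(\varepsilon)$. Integrating over $\lambda\in[0,1]$ gives

$$|(J_0[Q]-J_0[P])(\alpha)|\le C\varepsilon\|\mathrm d\alpha\|_0 .$$

The form $J_0[Q]-J_0[P]$ is also pointwise $O(\varepsilon)$. By Lemma 3 it has a primitive of size $O(\varepsilon)$.

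Let $\beta_\varepsilon$ be the sum of this primitive and the one from Step 3, taking the latter to be zero if $d=1$. Together with (6.2), this proves Theorem C. ∎
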